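\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}

\title{Nearly Logarithmic Hardness and Improved Approximations\\ for Connected $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the connected $k$-center problem we are given a metric on $n$ vertices and an unrelated graph on the same vertices. The task is to partition the vertices into $k$ clusters that are connected in the graph, minimizing the largest radius. The best known approximation factor is $O(\log^2 k)$, while the best known hardness factor, due to Eube and R\"oglin, is $\Omega(\log^* k)$.

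We show that it is NP-hard to approximate the problem within a factor of $(1-o(1))\log k/\log\log k$. This holds for every sufficiently large constant $k$, and it remains true if the centers are given or if the algorithm may use $n^{1-\epsilon}$ clusters. The best achievable approximation factor is therefore $(\log k)^{\Theta(1)}$, unless P = NP. Our instances also show that disjoint clusterings can be worse than overlapping ones by the same factor, where the previous bound was $\Omega(\log\log k)$.

Additionally, we give a deterministic $O(\min\{\log n,\ \log^2 k/\log\log k\})$-approximation algorithm. For the second term we prove that every graph on $k$ vertices has a low diameter ordering of diameter $O(\log^2 k/\log\log k)$. As functions of $k$, our upper and lower bounds still differ by a factor of order $\log k$.
\end{abstract}

\section{Introduction}

The $k$-center problem asks for a partition of a finite metric space into $k$ clusters, each with a center, such that no point is far from the center of its cluster. Its approximability has been settled for decades: a factor of $2$ can be achieved \cite{Gon85,HS85}, and any smaller factor is NP-hard \cite{HN79}. Side constraints can change this picture considerably.

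This work is about the connectivity constraint of Ge et al.~\cite{Ge08}. The points are also the vertices of a graph, and each cluster has to induce a connected subgraph. No relation between the graph and the metric is assumed. In community detection, for instance, the metric compares attributes of people and the graph records who interacts with whom \cite{Ge08}. In sea level geodesy, the metric compares the time series of tide gauge stations and the graph describes which stations are geographic neighbors \cite{Drexler24}.

The difficulty of the problem comes from requiring the clusters to be both connected and disjoint. If they may overlap, a greedy algorithm still gives a $2$-approximation \cite{Ge08,Drexler24}. Drexler et al.~\cite{Drexler24} showed how to make overlapping clusters disjoint at the cost of a factor $O(\log^2 k)$, which has remained the best guarantee for general metrics. They also found instances on which a loss of $\Omega(\log\log k)$ is unavoidable in this step, and they proved that factors below $3$ are NP-hard. Eube and R\"oglin~\cite{ER26} were the first to rule out every constant factor, by showing that it is NP-hard to achieve a factor in $o(\log^* k)$. For the $k$-median objective the situation is different. There the disjoint problem is hard to approximate within $n^{1-\epsilon}$ already for $k=2$ \cite{Eube25}, and recent work concentrates on overlapping clusters \cite{Eube25,CRV26}.

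These results leave room for very different answers, ranging from an iterated logarithm to a squared logarithm. We show that the answer is polylogarithmic in $k$, with an exponent between $1$ and $2$. We also give the first improvement over the factor $O(\log^2 k)$ for general instances.

\subsection{Definitions}

We write $[q]=\{1,\ldots,q\}$, and logarithms have base $2$ unless stated otherwise. Throughout, $V$ is a set of $n$ vertices, $d$ is a metric on $V$, and $G=(V,E)$ is an undirected \emph{connectivity graph}. A set of vertices is \emph{connected} if it induces a connected subgraph of $G$.

\begin{definition}
A \emph{connected cover} consists of a set $C\subseteq V$ of centers and a connected set $B_c$ with $c\in B_c$ for every $c\in C$, such that $\bigcup_{c\in C}B_c=V$. Its \emph{radius} is $\max_{c\in C}\max_{v\in B_c}d(c,v)$. If the sets are pairwise disjoint, we call them \emph{clusters} and the cover a \emph{connected clustering}.

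Given $k\le n$, the \emph{connected $k$-center} problem asks for a connected clustering with $k$ clusters and minimum radius. In its \emph{assignment version} the set $C$ is part of the input. In the \emph{connected $k$-diameter} problem one minimizes the largest distance between two vertices of the same cluster instead.
\end{definition}

It suffices to find a clustering with at most $k$ clusters. Indeed, we can root a spanning tree of a cluster at its center and turn a leaf into a cluster of its own. This increases neither the radius nor the diameter.

One of our algorithms uses the following notion of Ghaffari, Kuhn and Maus~\cite{GKM17}. For a graph $H$ we denote the shortest path distance by $\dist_H$.

\begin{definition}
A linear order on the vertices of a graph $H$ is a \emph{$D$-diameter ordering} if $\dist_H(x,y)\le D$ whenever $H$ has a path from $x$ to $y$ along which the vertices increase.
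\end{definition}

\subsection{Outline and Our Results}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
 & Previous & New & Reference\\
\hline
NP-hardness & $\Omega(\log^* k)$ \cite{ER26} & $(1-o(1))\frac{\log k}{\log\log k}$ & Theorem~\ref{thm:hard}\\
\hline
Disjoint vs.\ overlapping & $\Omega(\log\log k)$ \cite{Drexler24} & $(1-o(1))\frac{\log k}{\log\log k}$ & Corollary~\ref{cor:gap}\\
\hline
Approximation factor & $O(\log^2 k)$ \cite{Drexler24} & $O\big(\min\big\{\log n,\frac{\log^2 k}{\log\log k}\big\}\big)$ & Theorem~\ref{thm:alg}\\
\hline
\end{tabular}
\caption{Bounds for connected $k$-center with general metrics and connectivity graphs. The first two rows are lower bounds.}\label{tab:results}
\end{table}

Table~\ref{tab:results} lists our bounds, and Section~\ref{sec:techniques} explains the ideas behind them. In Section~\ref{sec:hardness} we prove our main result:

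\begin{theorem}\label{thm:hard}
Fix integers $L\ge 2$ and $k\ge (L+1)^L$ and a number $\epsilon\in(0,1]$. Given an instance with $k$ designated vertices, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item There is a connected clustering of radius $1$ whose centers are the designated vertices.
\item Every connected clustering with at most $\max\{k,n^{1-\epsilon}\}$ clusters has radius at least $L$.
\end{enumerate}
In particular, for every $\delta>0$ and every sufficiently large constant $k$, it is NP-hard to approximate connected $k$-center or its assignment version within a factor of $(1-\delta)\log k/\log\log k$.
\end{theorem}

As $k$ is constant here, allowing a running time of $n^{f(k)}$ does not help. The largest diameter of a clustering lies between its radius and twice its radius, so connected $k$-diameter is hard to approximate within half of the stated factor.

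In Section~\ref{sec:algorithms} we turn to upper bounds:

\begin{theorem}\label{thm:alg}
For connected $k$-center, its assignment version, and connected $k$-diameter with $k\ge4$, there are deterministic polynomial time algorithms with approximation factor
\[
O\left(\min\left\{\log n,\ \frac{\log^2 k}{\log\log k}\right\}\right).
\]
\end{theorem}

For $n\le k^{O(1)}$ this is a factor of $O(\log k)$. The second term comes from a statement about arbitrary graphs. To our knowledge, the best previous bound for it was $O(\log^2 k)$ \cite{GKM17}.

\begin{theorem}\label{thm:ordering}
For $k\ge 4$, every graph with at most $k$ vertices has an $O(\log^2 k/\log\log k)$-diameter ordering, and it can be computed in polynomial time.
\end{theorem}

We do not determine the exact approximation threshold. In particular, it remains open whether connected $k$-center has an $O(\log k)$-approximation for all $n$. The first term in Theorem~\ref{thm:alg} does not show that Theorem~\ref{thm:hard} is nearly tight, because our hard instances are much larger than $k$. Corollary~\ref{cor:n} states what they give in terms of $n$.

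\section{Our techniques}\label{sec:techniques}

\subsection{Hardness of approximation}

We keep the architecture of the reduction by Eube and R\"oglin~\cite{ER26}. Every vertex has a position with $L$ coordinates, and distances count the coordinates in which two positions differ. The graph consists of nested blocks, and each layer of blocks is responsible for one coordinate. The layers are built from the 3-SAT gadget for two centers \cite{Ge08,Drexler24}. If the formula is unsatisfiable, one descends through the layers and finds in each of them a block that can only be reached by clusters whose centers are wrong in one more coordinate.

In \cite{ER26} the positions that enter a block always form a Cartesian product. To descend, one needs a smaller product on which all gadgets fail in the same way. It is found by a Ramsey argument, which costs one exponential per layer and thus leads to $\log^* k$.

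We make two changes. First, every coordinate takes $q$ values, and we place a gadget between \emph{every} two positions that differ only in the current coordinate. Each gadget fails on at least one of its two sides. Hence, on each line in the direction of this coordinate, it is not just one position that fails but all positions except at most one. Second, we add a block for \emph{every} subset of the remaining positions, and not only for products. We can then continue with whichever positions have failed, and only their number matters. Their density drops by at most $1/q$ per layer, so $q=L+1$ suffices for $L$ layers. This gives $k=(L+1)^L$. There are many subsets, but their number depends only on $k$.

\subsection{Approximation algorithms}

Like Drexler et al.~\cite{Drexler24}, we start with a connected cover and make it disjoint. Our first algorithm grows all clusters in rounds. It resembles the randomized ball growing that Kamma, Krauthgamer and Nguyen~\cite{KKN15} and Filtser~\cite{Fil18} use for Steiner point removal. A growing cluster may cut a vertex off from its original center, but then one more step of growth would absorb this vertex. We let a cluster grow until it has absorbed about as many vertices as it has cut off. A single turn can take $\log n$ steps, and a potential function shows that all $O(\log n)$ turns of a cluster together take only $O(\log n)$ steps.

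The second algorithm needs a low diameter ordering of the graph that records which sets of the cover overlap. The standard construction uses $\log k$ rounds of ball carving \cite{AP90,LS93}, each of which contributes $O(\log k)$ to the diameter. We observe that $s$ rounds can be performed together, at $s$ times the scale and for the same total cost. For this we use a pigeonhole argument of a kind familiar from the study of the Nagata dimension (see, e.g., \cite{LS05}). We thus have about $\log\log k$ scales to choose from. The growth of the balls around a vertex telescopes over these scales, as in \cite{FRT04,KLMN05}. At half of the scales it is therefore small enough to save a factor of $\log\log k$.

\section{Hardness of approximation for connected \texorpdfstring{$k$}{k}-center}\label{sec:hardness}

Let $\phi$ be a 3-SAT formula with variables $x_1,\ldots,x_\nu$, and let $M$ be the number of its variables plus the number of its clauses. We fix $L\ge2$ and set $q=L+1$. The elements of $[q]$ are called \emph{symbols}, and we write words over $[q]$ by concatenation. Every vertex $v$ will have a \emph{position} $p(v)\in[q]^L$, and several vertices may have the same position. For distinct vertices $u$ and $v$ we define
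\[
d(u,v)=\max\big\{1,\ |\{i\in[L]\mid p(u)_i\neq p(v)_i\}|\big\}.
\]
This is a metric, as it is the maximum of the discrete metric and a pseudometric.

Let us first describe the gadget. For symbols $y<z$, a \emph{$\{y,z\}$-gadget} consists of $2\nu$ \emph{literal vertices}, one for each literal. Some sets of literal vertices are called \emph{demands}:
\begin{itemize}
\item For every clause, the vertices of its literals form a \emph{$y$-demand}.
\item For every $i\in[\nu]$, the vertices of $x_i$ and $\overline{x}_i$ form a \emph{$z$-demand}.
\end{itemize}
Suppose that the literal vertices are labeled with symbols. For $a\in\{y,z\}$, an $a$-demand is \emph{met} if it contains a vertex with label $a$.

\begin{lemma}\label{lem:gadget}
If $\phi$ is satisfiable, then a $\{y,z\}$-gadget has a labeling with the symbols $y$ and $z$ that meets all demands. If $\phi$ is unsatisfiable, then no labeling with symbols from $[q]$ meets all demands.
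\end{lemma}

\begin{proof}
Given a satisfying assignment, label the true literals with $y$ and the false ones with $z$. Conversely, suppose that a labeling meets all demands. The literals with label $y$ then include a literal of every clause, and they do not include both $x_i$ and $\overline{x}_i$ for any $i$. Setting them to true satisfies $\phi$.
\end{proof}

Next we define a graph $I(\pi,S)$ for every $j\in\{0,\ldots,L\}$, every word $\pi\in[q]^j$ and every nonempty set $S\subseteq[q]^{L-j}$. We call it a \emph{block of depth $j$}. It has an \emph{input} vertex $u_s$ at position $\pi s$ for every $s\in S$. If $j=L$, then $S$ contains only the empty word and this single input is the whole block. If $j<L$, we add the following:
\begin{enumerate}
\item For every $t\in[q]^{L-j-1}$ let $Z_t=\{z\in[q]\mid zt\in S\}$. For all $y<z$ in $Z_t$ we add a $\{y,z\}$-gadget. Its literal vertices have position $\pi yt$, and each of them is adjacent to both $u_{yt}$ and $u_{zt}$. We say that the gadget lies on \emph{line} $t$ and is \emph{attached} to these two inputs. For $z\in[q]$, let $\D(z,t)$ be the possibly empty set of all $z$-demands of the gadgets on line $t$.
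\item For every $z\in[q]$, every nonempty $T\subseteq[q]^{L-j-1}$ and every choice of demands $D_t\in\D(z,t)$ for $t\in T$, we add a new copy of $I(\pi z,T)$, called a \emph{child}. For each $t\in T$ we connect the input $u_t$ of this child to all vertices of $D_t$.
\end{enumerate}
The vertices of a block include those of its children.

The complete instance depends on two more integers, $k\ge q^L$ and $h>k$. We take $h$ copies of the block of depth $0$ with $S=[q]^L$, and for each position we identify the $h$ inputs of these copies that have this position. The resulting $q^L$ vertices are the \emph{terminals}. Sharing the terminals among many copies is the device used in \cite{ER26} to pass from given centers to free ones. Finally, we pick a terminal and attach $k-q^L$ pendant vertices with the same position to it. The terminals and the pendant vertices are the $k$ designated vertices.

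A block is joined to the rest of the instance only at its inputs. Thus:

\begin{observation}\label{obs:separator}
Every path that leaves the child defined by $z$, $T$ and $(D_t)_{t\in T}$ contains a vertex of $\bigcup_{t\in T}D_t$.
\end{observation}

We begin the analysis with the unsatisfiable case.

\begin{lemma}\label{lem:no}
If $\phi$ is unsatisfiable, then every connected clustering with fewer than $h$ clusters has radius at least $L$.
\end{lemma}

\begin{proof}
For a vertex $v$, let $\sigma(v)\in[q]^L$ be the position of the center of its cluster. There are fewer than $h$ centers, so in one of the $h$ copies no vertex other than a terminal is a center. We work inside this copy. We show by induction that for every $j\in\{0,\ldots,L\}$ it contains a block $I(\pi,S)$ of depth $j$ such that
\begin{enumerate}
\item[(a)] $|S|\ge (q-j)\,q^{L-j-1}$, and
\item[(b)] $\sigma(v)_i\neq\pi_i$ for every vertex $v$ of the block and every $i\in[j]$.
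\end{enumerate}
For $j=0$ the copy itself is such a block.

Let $I(\pi,S)$ satisfy (a) and (b) for some $j<L$. We label every literal vertex $v$ of its gadgets with $\sigma(v)_{j+1}$. We say that a word $zt\in S$ \emph{fails} if some demand in $\D(z,t)$ is not met. For all $y<z$ in $Z_t$, Lemma~\ref{lem:gadget} applied to the $\{y,z\}$-gadget on line $t$ shows that $yt$ or $zt$ fails. Hence, for each of the $q^{L-j-1}$ choices of $t$, at most one word $zt\in S$ does not fail. By (a), the number of failing words is at least
\[
|S|-q^{L-j-1}\ \ge\ (q-j-1)\,q^{L-j-1}.
\]
By averaging over the first symbol, there is a $z\in[q]$ for which $T=\{t\mid zt\text{ fails}\}$ satisfies
\[
|T|\ \ge\ (q-j-1)\,q^{L-j-2}.
\]
Since $j+1\le L<q$, the set $T$ is nonempty. For each $t\in T$ choose a demand $D_t\in\D(z,t)$ that is not met, and consider the child $I(\pi z,T)$ defined by these choices. It satisfies (a) for $j+1$.

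Let $v$ be a vertex of this child. The cluster of $v$ contains a path from $v$ to its center, and this center lies outside the child. By Observation~\ref{obs:separator}, the cluster contains a vertex $w\in D_t$ for some $t\in T$. As $D_t$ is not met, we have $\sigma(v)_{j+1}=\sigma(w)_{j+1}\neq z$. For $i\le j$ we have $\sigma(v)_i\ne\pi_i$ because $v$ is also a vertex of $I(\pi,S)$. This proves (b) for $j+1$ and completes the induction.

For $j=L$ we obtain a vertex whose position $\pi$ differs from the position of its center in all $L$ coordinates.
\end{proof}

In the satisfiable case, every input can be joined to the terminal with the same position.

\begin{lemma}\label{lem:yes}
If $\phi$ is satisfiable, then there is a connected clustering of radius $1$ whose centers are the designated vertices.
\end{lemma}

\begin{proof}
The pendant vertices form singleton clusters. Every input is assigned to the terminal with the same position. We label each gadget as in the first part of Lemma~\ref{lem:gadget}. If a literal vertex on line $t$ of a block $I(\pi,S)$ has label $a$, we assign it to the terminal at position $\pi at$. The position of any vertex differs from that of its center in at most one coordinate, so the radius is $1$.

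A literal vertex on line $t$ with label $a$ is adjacent to the input $u_{at}$ of its block, which lies in the same cluster. The input $u_t$ of a child $I(\pi z,T)$ is adjacent to all vertices of a demand $D_t\in\D(z,t)$. One of them has label $z$ and is thus assigned to the terminal at position $\pi zt$, just like $u_t$. By induction on the depth, every vertex is connected to its center within its cluster.
\end{proof}

It remains to bound the size of the instance.

\begin{lemma}\label{lem:size}
The block of depth $0$ has $N\le(qM)^{O(q^L)}$ vertices and can be constructed in time $(qM)^{O(q^L)}$. The complete instance has $n\le 2hN$ vertices.
\end{lemma}

\begin{proof}
We have $|\D(z,t)|\le(q-1)M$. A child is determined by choosing $z$ and, for every line $t$, either a demand in $\D(z,t)$ or none. A block of depth $j<L$ therefore has at most $q\,(qM)^{q^{L-j-1}}$ children. Since $\sum_{j<L}q^{L-j-1}\le q^L$, each of the $L+1$ depths has at most $q^L(qM)^{q^L}$ blocks. Apart from its children, a block has at most $q^L$ inputs and $q^{L+1}\nu$ literal vertices. This gives the bound on $N$, and the construction can be carried out by enumerating these choices. Finally, $n\le k+hN\le 2hN$.
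\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $h=(2kN)^{\lceil1/\epsilon\rceil}$. Then $h>k$ and $h^\epsilon>2N$, so
\[
n^{1-\epsilon}\le h^{1-\epsilon}\cdot 2N<h.
\]
For fixed $L$, $k$ and $\epsilon$, the instance can be constructed in polynomial time by Lemma~\ref{lem:size}. If $\phi$ is satisfiable, the first case of the theorem holds by Lemma~\ref{lem:yes}. Otherwise the second case holds by Lemma~\ref{lem:no}. An algorithm with approximation factor less than $L$ would distinguish the two cases, whether or not the centers are given. The last statement follows because the largest $L$ with $(L+1)^L\le k$ is at least $(1-o(1))\log k/\log\log k$.
\end{proof}

The same instances separate disjoint from overlapping solutions without any complexity assumption.

\begin{corollary}\label{cor:gap}
For all $L\ge2$ and $k\ge(L+1)^L$ there is an instance that has a connected cover with $k$ centers and radius $1$, while every connected clustering with at most $k$ clusters has radius at least $L$.
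\end{corollary}

\begin{proof}
Take an unsatisfiable formula and $h=k+1$. The second claim is Lemma~\ref{lem:no}. For a terminal $c$, let $B_c$ consist of all inputs at position $p(c)$ and all gadgets attached to them. Each of these inputs other than $c$ is adjacent to a vertex of a gadget that is attached to an input of smaller depth with the same position. Hence $B_c$ is connected, and all its vertices are within distance $1$ of $c$. Together with the pendant vertices as singletons, these sets cover the instance.
\end{proof}

Letting $L$ grow with the formula gives a bound in terms of the number of vertices.

\begin{corollary}\label{cor:n}
Unless every problem in NP can be solved in quasi-polynomial time, connected $k$-center has no polynomial time $o(\log\log n/\log\log\log n)$-approximation algorithm.
\end{corollary}

\begin{proof}
Choose the largest $L$ with $(L+1)^L\le\log M$, and let $k=(L+1)^L$ and $h=k+1$. By Lemma~\ref{lem:size}, both $n$ and the construction time are at most $M^{O(\log M)}$. Thus
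\[
L=\Omega\left(\frac{\log\log M}{\log\log\log M}\right)=\Omega\left(\frac{\log\log n}{\log\log\log n}\right).
\]
For large $M$, an algorithm as in the statement would have a factor below $L$. By Lemmas~\ref{lem:no} and~\ref{lem:yes}, it would decide 3-SAT in time $M^{O(\log M)}$.
\end{proof}

\section{Approximation algorithms}\label{sec:algorithms}

We assume that the instance has a feasible solution. Both algorithms start from the following known result, whose short proof we recall.

\begin{lemma}[\cite{Ge08,Drexler24}]\label{lem:cover}
For each of the three problems in Theorem~\ref{thm:alg}, one can compute in polynomial time a connected cover with at most $k$ centers whose radius is at most twice the optimal value. For the assignment version the cover uses the given centers.
\end{lemma}

\begin{proof}
We try all pairwise distances $r$, including $0$, in increasing order. For a vertex $c$, let $B_c$ be the set of vertices that can be reached from $c$ in $G$ using only vertices within distance $r$ of $c$. If the centers are given, their sets cover $V$ once $r$ reaches the optimal radius. Otherwise we repeatedly make an uncovered vertex $c$ a center and mark $B_c$ as covered. Once $r$ reaches the largest diameter of an optimal cluster, $B_c$ contains the optimal cluster of $c$, so at most $k$ centers are chosen.
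\end{proof}

For the rest of this section, let $(B_c)_{c\in C}$ be such a cover and let $r$ be its radius. Both algorithms start with the clusters $P_c=\{c\}$ for $c\in C$. A vertex that does not yet belong to a cluster is called \emph{free}. The algorithms only ever add a free vertex to a cluster that contains one of its neighbors. The clusters therefore stay connected and disjoint.

\subsection{An \texorpdfstring{$O(\log n)$}{O(log n)}-approximation}

For every vertex $v$ we fix a center $c$ with $v\in B_c$ and a path $Q_v$ from $c$ to $v$ inside $B_c$. Any two vertices of $Q_v$ are at distance at most $2r$. If $v$ is free, its \emph{tail} is the longest suffix of $Q_v$ that consists of free vertices. As $Q_v$ starts at a center, the tail is preceded on $Q_v$ by a vertex of some cluster. We say that this cluster \emph{holds} $v$.

Every center $c$ has a counter $e_c$, which is initially $0$. To \emph{expand} $c$, we increase $e_c$ by one. Then, as long as some free vertex $v$ with $d(c,v)\le 2re_c$ has a neighbor in $P_c$, we add $v$ to $P_c$. At all times, the vertices of $P_c$ are within distance $2re_c$ of $c$. The triangle inequality gives:

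\begin{observation}\label{obs:hold}
If $P_c$ holds $v$, then expanding $c$ adds the entire tail of $v$ to $P_c$.
\end{observation}

We repeat Algorithm~\ref{alg:round} until no free vertex is left. It uses the potential $\Phi=\sum_{c\in C}2^{e_c}$.

\begin{algorithm}[h]
\DontPrintSemicolon
Let $U$ be the set of free vertices and $\Phi_0$ the current potential\;
Set $F=U$ and $w_c=|U|\cdot 2^{e_c}/(2\Phi_0)$ for all $c\in C$\;
\ForAll{$c\in C$, one turn after the other}{
 \Repeat{$|X_c|\le|Y_c|+w_c$}{
  Expand $c$\;
  $Y_c=F\cap P_c$\;
  $X_c=\{v\in F\setminus P_c\mid\text{the tail of $v$ has become shorter during the turn of $c$}\}$\;
 }
 $F=F\setminus(X_c\cup Y_c)$\;
}
\caption{One round of cluster growing.}\label{alg:round}
\end{algorithm}

\begin{lemma}\label{lem:round}
After one round, at most $\frac34|U|$ vertices are free and the potential is at most $6\Phi_0$.
\end{lemma}

\begin{proof}
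At the start of each turn, the vertices of $F$ are free and have the same tails as at the start of the round. During the turn of $c$ only $P_c$ grows, so $P_c$ holds every vertex of $X_c$. By Observation~\ref{obs:hold}, a further expansion moves all of $X_c$ to $Y_c$. This expansion is performed only if $|X_c|>|Y_c|+w_c$, in which case it at least doubles $|Y_c|+w_c$. Hence the turn ends, and if it has $1+m_c$ expansions, then
\begin{equation}\label{eq:double}
2^{m_c}\,w_c\le|Y_c|+w_c.
\end{equation}
Here and below, $X_c$ and $Y_c$ denote the sets at the end of the turn.

Let $v\in U$ be held by $P_c$ at the start of the round. Either $v$ leaves $F$ before the turn of $c$, or $P_c$ still holds $v$ at that time and $v$ enters $Y_c$. Thus the sets $X_c$ and $Y_c$ for $c\in C$ partition $U$. Since $\sum_c w_c=|U|/2$, the stopping rule gives
\[
\sum_{c}|X_c|\ \le\ \sum_c|Y_c|+\frac{|U|}{2}\ =\ \frac32|U|-\sum_c|X_c|.
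\]
Only vertices in the sets $X_c$ can still be free, which proves the first claim.

Let $e_c$ denote the counters at the start of the round. By~\eqref{eq:double}, the new potential is
\[
\sum_c2^{e_c+1+m_c}\ \le\ \sum_c2^{e_c+1}\left(1+\frac{|Y_c|}{w_c}\right)\ =\ 2\Phi_0+\frac{4\Phi_0}{|U|}\sum_c|Y_c|\ \le\ 6\Phi_0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:logn}
One can compute in polynomial time a connected clustering with centers $C$ and radius $O(r\log n)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:round}, no vertex is free after $R\le1+\log_{4/3}n$ rounds. At this point $2^{e_c}\le\Phi\le|C|\cdot6^R$ for every center $c$. Hence every center has been expanded $O(\log n)$ times.
\end{proof}

\subsection{An \texorpdfstring{$O(\log^2k/\log\log k)$}{O(log2 k / log log k)}-approximation}

The \emph{overlap graph} of the cover has vertex set $C$, and two centers $c\ne c'$ are adjacent if $B_c\cap B_{c'}\neq\emptyset$. Adjacent centers satisfy $d(c,c')\le2r$.

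\begin{lemma}\label{lem:sweep}
Given a $D$-diameter ordering of the overlap graph $H$, one can compute in polynomial time a connected clustering with centers $C$ and radius at most $(2D+3)r$.
\end{lemma}

\begin{proof}
We perform one step for each center, in increasing order. In step $c$, as long as $B_c$ contains a free vertex, we choose adjacent vertices $u,v\in B_c$ such that $v$ is free and $u$ is not. They exist because $B_c$ is connected and $c$ is not free. We add $v$ to the cluster of $u$. After the last step no vertex is free.

We claim that if $v$ is added to $P_a$ in step $c$, then $H$ has an increasing path that ends in $c$ and starts at a center $b$ with $\dist_H(a,b)\le1$. We use induction on the time at which $v$ is added, and consider the vertex $u\in P_a$ chosen together with $v$. If $u=a$, then $a\in B_a\cap B_c$ and we can take $b=c$. If $u$ was added in step $c$, we take the path obtained for $u$. If $u$ was added in an earlier step $c'$, then $u\in B_{c'}\cap B_c$, and we extend the path obtained for $u$ by the edge $\{c',c\}$.

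It follows that $\dist_H(a,c)\le D+1$, and hence $d(a,v)\le2r(D+1)+r$.
\end{proof}

We now prove Theorem~\ref{thm:ordering}. Let $H$ be any graph with at most $k$ vertices. Until the end of that proof, all distances and diameters refer to $\dist_H$, and $N(x,\rho)$ is the set of vertices within distance $\rho$ of $x$. The first lemma orders $s$ families of sets at once, provided that the sets within each family are far enough apart.

\begin{lemma}\label{lem:merge}
Let $\K_1,\ldots,\K_s$ be families of vertex sets of diameter at most $D$, such that distinct sets of the same family are at distance more than $2s$. Let $X$ be the union of all these sets. One can order $X$ in polynomial time such that the endpoints of every increasing path inside $X$ are at distance at most $D+s$.
\end{lemma}

\begin{proof}
A vertex $x\in X$ is within distance $s$ of at most one set from each family, and it is at distance $0$ from at least one set. So there is a number $g(x)\in[s]$ such that none of the sets is at distance exactly $g(x)$ from $x$. We order $X$ by nondecreasing $g$, breaking ties arbitrarily.

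Let $x_0,\ldots,x_\ell$ be an increasing path inside $X$, and let $K$ be one of the sets that contains $x_0$. We show that $\dist_H(x_i,K)<g(x_i)$ for all $i$. This is clear for $i=0$. If it holds for $i$, then
\[
\dist_H(x_{i+1},K)\le\dist_H(x_i,K)+1\le g(x_i)\le g(x_{i+1}),
\]
and the two ends of this chain are not equal by the choice of $g(x_{i+1})$. Thus $x_\ell$ is within distance $s$ of $K$.
\end{proof}

The second lemma provides such families. It is a version of ball carving whose cost depends only on the growth of the balls at one scale.

\begin{lemma}\label{lem:carve}
Let $\gamma$ and $s$ be positive integers and $\rho=\gamma s$. Let $W$ be a set of vertices with positive weights such that $|N(x,9\rho)|\le2^\gamma|N(x,\rho)|$ for all $x\in W$. One can compute in polynomial time a family of subsets of $W$ that have diameter at most $8\rho$, have pairwise distance more than $2s$, and together contain at least half of the weight of $W$.
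\end{lemma}

\begin{proof}
We start with $W'=W$ and repeat the following until $W'$ is empty. Let $\mu(x,t)$ denote the weight of $W'\cap N(x,t)$, and choose a vertex $x\in W'$ that maximizes $\mu(x,2\rho)$.

Let $Z$ be a maximal subset of $W'\cap N(x,4\rho)$ whose vertices have pairwise distance more than $2\rho$. The balls $N(z,\rho)$ for $z\in Z$ are disjoint subsets of $N(x,5\rho)$. As $N(x,5\rho)\subseteq N(z,9\rho)$ and $z\in W$, each of them has at least $2^{-\gamma}|N(x,5\rho)|$ vertices. Hence $|Z|\le2^\gamma$. By maximality, the balls $N(z,2\rho)$ cover $W'\cap N(x,4\rho)$, and so the choice of $x$ gives
\[
\mu(x,4\rho)\le2^\gamma\mu(x,2\rho).
\]
The interval from $2\rho$ to $4\rho$ consists of $\gamma$ steps of length $2s$. Therefore some $t\in\{2\rho,2\rho+2s,\ldots,4\rho-2s\}$ satisfies $\mu(x,t+2s)\le2\mu(x,t)$. We add $K=W'\cap N(x,t)$ to the family and delete $N(x,t+2s)$ from $W'$.

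The set $K$ has diameter at most $8\rho$, is at distance more than $2s$ from all later sets, and contains at least half of the weight deleted in this iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordering}]
Let $\lambda=\log k$, and let $m$ be the smallest positive integer with $m\,9^{m-1}>2\lambda$. Then $m\ge2$ and $m=\Omega(\log\lambda)$, and the minimality of $m$ gives
\begin{equation}\label{eq:m}
m\,9^{m-1}\le18\,(m-1)\,9^{m-2}\le36\lambda.
\end{equation}
Let $\gamma=\lceil2\lambda/m\rceil$, which is $O(\lambda/m)$ because $m\le36\lambda$.

For each \emph{scale} $i\in\{0,\ldots,m-1\}$ let $s_i=9^i$ and $\rho_i=\gamma s_i$. A vertex $x$ is \emph{good} at scale $i$ if $|N(x,9\rho_i)|\le2^\gamma|N(x,\rho_i)|$. The ratios $|N(x,9\rho_i)|/|N(x,\rho_i)|$ are at least $1$, and their product over all scales telescopes to at most $k=2^\lambda$. So at most $\lambda/\gamma\le m/2$ of them exceed $2^\gamma$, and every vertex is good at $m/2$ or more scales.

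Initially all vertices are \emph{active} and have weight $1$. For each scale $i$ we perform $9^{m-1-i}$ \emph{phases}, and each of these phases consists of $s_i$ \emph{rounds}. In a round, we apply Lemma~\ref{lem:carve} with $s=s_i$ to the set $W$ of active vertices that are good at scale $i$. The vertices covered by the resulting family become inactive, and the weights of the other vertices of $W$ are doubled. The graph $H$ itself is never changed. At the end of a phase, we apply Lemma~\ref{lem:merge} to its $s_i$ families. This orders the vertices that became inactive in the phase, and we place them after those of all earlier phases.

A round does not increase the total weight of the active vertices, so this weight is always at most $k$. Each scale has exactly $9^{m-1}$ rounds. A vertex that is still active at the end would thus have weight at least $2^{9^{m-1}m/2}>2^\lambda=k$, which is impossible. Hence all vertices get ordered, and the running time is polynomial.

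An increasing path splits into consecutive subpaths, at most one for each phase, which are joined by single edges. By Lemmas~\ref{lem:merge} and~\ref{lem:carve}, a phase of scale $i$ contributes at most $8\rho_i+s_i+1\le10\gamma9^i$ to the distance between the endpoints of the path. Using~\eqref{eq:m}, this distance is at most
\[
\sum_{i=0}^{m-1}9^{m-1-i}\cdot10\gamma9^i\ =\ 10\gamma\,m\,9^{m-1}\ \le\ 360\gamma\lambda\ =\ O\left(\frac{\lambda^2}{\log\lambda}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We compute a cover of radius $r$ by Lemma~\ref{lem:cover}. Corollary~\ref{cor:logn} turns it into a connected clustering of radius $O(r\log n)$. The overlap graph has at most $k$ vertices, so Theorem~\ref{thm:ordering} and Lemma~\ref{lem:sweep} give a second connected clustering of radius $O(r\log^2k/\log\log k)$. Both use the centers of the cover, and we return the better one. The theorem follows because $r$ is at most twice the optimal value and the diameter of a cluster is at most twice its radius.
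\end{proof}

\begin{thebibliography}{99}

\bibitem{AP90}
B.~Awerbuch and D.~Peleg.
Sparse partitions.
In \emph{Proc.\ FOCS}, 1990.

\bibitem{CRV26}
K.~Chatterjee, R.~Rezvan, and A.~Vakilian.
A configuration-LP framework for connected $k$-median clustering.
arXiv:2608.28081, 2026.

\bibitem{Drexler24}
L.~Drexler, J.~Eube, K.~Luo, D.~Reineccius, H.~R\"oglin, M.~Schmidt, and J.~Wargalla.
Connected $k$-center and $k$-diameter clustering.
\emph{Algorithmica}, 86, 2024. arXiv:2211.02176.

\bibitem{Eube25}
J.~Eube, K.~Luo, D.~Reineccius, H.~R\"oglin, and M.~Schmidt.
Connected $k$-median with disjoint and non-disjoint clusters.
In \emph{Proc.\ ESA}, 2025. arXiv:2507.02774.

\bibitem{ER26}
J.~Eube and H.~R\"oglin.
New algorithms and hardness results for connected clustering.
In \emph{Proc.\ ESA}, LIPIcs 388, article 135, 2026. arXiv:2511.19085.

\bibitem{FRT04}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
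A tight bound on approximating arbitrary metrics by tree metrics.
\emph{Journal of Computer and System Sciences}, 69(3), 2004.

\bibitem{Fil18}
A.~Filtser.
Steiner point removal with distortion $O(\log k)$.
In \emph{Proc.\ SODA}, 2018. arXiv:1706.08115.

\bibitem{Ge08}
R.~Ge, M.~Ester, B.~J. Gao, Z.~Hu, B.~Bhattacharya, and B.~Ben-Moshe.
Joint cluster analysis of attribute data and relationship data: The connected $k$-center problem, algorithms and applications.
\emph{ACM Transactions on Knowledge Discovery from Data}, 2(2), 2008.

\bibitem{GKM17}
M.~Ghaffari, F.~Kuhn, and Y.~Maus.
On the complexity of local distributed graph problems.
In \emph{Proc.\ STOC}, 2017. arXiv:1611.02663.

\bibitem{Gon85}
T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoretical Computer Science}, 38, 1985.

\bibitem{HS85}
D.~S. Hochbaum and D.~B. Shmoys.
A best possible heuristic for the $k$-center problem.
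\emph{Mathematics of Operations Research}, 10(2), 1985.

\bibitem{HN79}
W.-L. Hsu and G.~L. Nemhauser.
Easy and hard bottleneck location problems.
\emph{Discrete Applied Mathematics}, 1(3), 1979.

\bibitem{KKN15}
L.~Kamma, R.~Krauthgamer, and H.~L. Nguyen.
Cutting corners cheaply, or how to remove Steiner points.
\emph{SIAM Journal on Computing}, 44(4), 2015. arXiv:1304.1449.

\bibitem{KLMN05}
R.~Krauthgamer, J.~R. Lee, M.~Mendel, and A.~Naor.
Measured descent: A new embedding method for finite metrics.
\emph{Geometric and Functional Analysis}, 15(4), 2005.

\bibitem{LS05}
U.~Lang and T.~Schlichenmaier.
Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions.
\emph{International Mathematics Research Notices}, 2005(58), 2005.

\bibitem{LS93}
N.~Linial and M.~Saks.
Low diameter graph decompositions.
\emph{Combinatorica}, 13(4), 1993.

\end{thebibliography}

\end{document}
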